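\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[T1]{fontenc}

\newtheorem{thmIntro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title{Universal sentences in random groups: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kharlampovich and Sklinos showed that at density $d<1/16$ the universal sentences that almost surely hold in a random group are exactly those that hold in a nonabelian free group. We give a short proof whose only external ingredient is Greendlinger's lemma.
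\end{abstract}

\maketitle

\section{Introduction}

Gromov's density model \cite{Gro} gives a meaning to the phrase ``a typical finitely presented group''. One fixes $n\geq 2$ generators and a density $d$, draws $(2n-1)^{d\ell}$ relators of length $\ell$ at random, and lets $\ell$ grow. For $d<1/2$ the result is almost surely an infinite hyperbolic group; see \cite{Oll} for a survey.

By the work of Sela \cite{Sel} and Kharlampovich--Myasnikov \cite{KM} on Tarski's problem, all nonabelian free groups satisfy the same first-order sentences. J.~Knight conjectured that no single sentence can tell a random group from a free one either. For universal sentences, Kharlampovich and Sklinos obtained the following.

\begin{thmIntro}[\cite{KS1}]\label{Main}
Let $0\leq d<1/16$. A universal sentence in the language of groups holds almost surely in a random group of density $d$ if and only if it holds in a nonabelian free group.
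\end{thmIntro}

Massalha \cite{Mas} extended this to all $d<1/2$. Sentences with more quantifiers are treated in \cite{KS2,KMS}, which build on the universal case. Both \cite{KS1} and \cite{Mas} show that the solutions of a fixed system of equations in a random group lift to the free group. Both do so by passing to limit actions on real trees and running the shortening argument, which reduces the problem to short solutions, and then counting decorated van Kampen diagrams.

We prove Theorem \ref{Main} without real trees, JSJ decompositions, shortening or the enumeration of diagrams. Call the \emph{area} of a lift of a solution the number of conjugates of relators by which it fails to solve the equations in the free group. There are two steps.
\begin{enumerate}
\item In a $C'(1/8)$ group, every solution of a system of length $L$ has a lift of area at most $28L$.
\item A lift whose area is small and positive can be improved. One of the relators involved has a short subword that identifies it and does not straddle any cancellation point. Rewriting all occurrences of this subword removes that relator and introduces no other.
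\end{enumerate}
The argument allows constants, and it handles all systems of length up to a constant multiple of $\ell/\log\ell$ at once (Proposition \ref{Lifting}). This order of magnitude is optimal. We do not recover Massalha's range $1/16\leq d<1/2$.

Several ideas are borrowed. The reduction to lifting solutions is that of \cite{KS1}. So is the principle that half of the letters of the relators involved cannot be determined by the others, which goes back to Gromov and Ollivier \cite{Gro,Oll}. Step (1) is a form of the canonical representatives of Rips and Sela \cite{RS}, who treated $C'(1/8)$ groups through globally stable cylinders. As reported in \cite{LaS}, these cylinders were used in an early version of \cite{KS1}. We need a bound that does not depend on the presentation, and we get it from a direct construction. Our full subgraphs are a variant of Wise's subcomplexes without missing shells \cite{Wis}, Lemma \ref{Helly} resembles the Helly theorem for $7$-systolic complexes \cite{Swi}, and our hulls take the place of the single layer configurations of \cite{KS1}. The rewriting in step (2) follows Merzlyakov's construction of formal solutions \cite{Mer}. Related devices appear for word equations in \cite{PR} and for quasimorphisms in \cite{Bro,HS}.

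Sections \ref{Model} and \ref{Cells} contain the background on random groups and small cancellation. Section \ref{Reduction} passes from sentences to equations. Step (1) is Section \ref{AreaSection}. In Section \ref{LiftSection} we carry out step (2) and deduce the theorem.

\section{The density model and small cancellation}\label{Model}

\subsection{The model}
Fix $n\geq 2$, let $\F_n=\langle e_1,\ldots,e_n\rangle$ be free of rank $n$, and put $q=2n-1$. We identify elements of $\F_n$ with reduced words.

\begin{definition}
Let $r_1,\ldots,r_N$, where $N=\lfloor q^{d\ell}\rfloor$, be independent uniformly distributed reduced words of length $\ell$. The \emph{random group of density $d$ at length $\ell$} is
$$\Gamma=\langle e_1,\ldots,e_n\mid r_1,\ldots,r_N\rangle,$$
and $\pi:\F_n\to\Gamma$ is the quotient map. An event holds \emph{almost surely} if its probability tends to $1$ as $\ell\to\infty$.
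\end{definition}

\begin{remark}\label{Forcing}
Take the relators in any fixed order and expose their letters from left to right. Given the earlier letters, the next one takes any particular value with probability at most $1/q$. We say that an event \emph{forces $m$ letters} if it implies that, at $m$ positions fixed in advance, the letter is a prescribed function of the earlier ones. Such an event has probability at most $q^{-m}$.
\end{remark}

\subsection{Random groups are eighth groups}
Write $r_i=a_is_ia_i^{-1}$ without cancellation, with $s_i$ cyclically reduced. A \emph{piece} is a word that can be read in two different ways on the cyclic words $s_i$, where a way of reading is a choice of index, starting point and direction. The next proposition is well known \cite{Gro,Oll}. We include the proof because the $r_i$ need not be cyclically reduced.

\begin{proposition}\label{Eighth}
Let $d<1/16$. Almost surely:
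\begin{enumerate}
\item $|s_i|>\ell/2$ for all $i$;
\item every generator, or its inverse, occurs in $s_1$;
\item for all $i$, every piece read on $s_i$ is shorter than $|s_i|/8$.
\end{enumerate}
\end{proposition}

\begin{proof}
The event $|s_i|\leq\ell/2$ forces the last $\lceil\ell/4\rceil$ letters of $r_i$, so (1) fails with probability at most $q^{d\ell-\ell/4}$. Given (1), the word $s_1$ contains the middle third of $r_1$, which omits a generator with exponentially small probability. This gives (2).

Suppose that a word of length $m=\lceil|s_i|/8\rceil$ is read on $s_i$ and, in another way, on $s_j$. Fix $i$ and $j$, and then fix $|a_i|$, $|a_j|$ and the starting points and directions, for which there are at most $4\ell^4$ choices. The last $|a_i|$ letters of $r_i$ are forced, and $m+|a_i|\geq\ell/8$.

If $j\neq i$, expose $r_j$ first. Then $m$ letters of $s_i$ are forced as well. If $j=i$, the two readings pair each of $m$ positions of $s_i$ with a position carrying the same or the inverse letter. No position is paired with itself, since either the readings differ by a nontrivial rotation or they have opposite directions, and no letter is its own inverse. The pairs form a graph on at least $m$ positions without isolated vertices. In each component all letters but the first are forced, so at least $m/2$ letters of $s_i$ are forced. Hence (3) fails with probability at most $4\ell^4(q^{2d\ell-\ell/8}+q^{d\ell-\ell/16})$, which tends to $0$.
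\end{proof}

\section{Cells and Greendlinger's lemma}\label{Cells}

In this section and in Section \ref{AreaSection} we assume that $\ell\geq 6$ and that the conclusions of Proposition \ref{Eighth} hold. In particular the $s_i$ satisfy the classical condition $C'(1/8)$.

Let $X$ be the Cayley graph of $\Gamma$ on $e_1,\ldots,e_n$. A \emph{cell} is a closed path in $X$ labelled by some $s_i$, and $|C|$ denotes the length of the cell $C$. The edges of $C$ are numbered by their positions in $s_i$, and the action of $\Gamma$ preserves the numbering. Every edge of $X$ lies on a cell. A path that runs along two different cells is labelled by a piece, so it is shorter than one eighth of either cell.

The only result we quote is Greendlinger's lemma \cite{Gre}, in the form given in \cite[Chapter V, Theorem 4.4]{LS}.

\begin{fact}\label{Green}
Let $p$ be a closed path in $X$ with nonempty cyclically reduced label. Then either $p$ runs once around a cell, or $p$, read cyclically, has non-overlapping subpaths $\alpha_1,\ldots,\alpha_k$ with the following property. Each $\alpha_j$ can be completed by $i_j\leq 3$ pieces to a path running once around a cell $C_j$, and
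$$\sum_{j=1}^k(4-i_j)\geq 6.$$
\end{fact}

In the second case $k\geq 2$ and $|\alpha_j|>\frac58|C_j|$ for all $j$. Moreover $|\alpha_j|>\frac34|C_j|$ when $i_j\leq 2$. We record a standard consequence.

\begin{lemma}
Every cell is an embedded cycle.
\end{lemma}

\begin{proof}
Otherwise let $p$ be a shortest nonconstant proper closed subpath of a cell $C$. Its label is cyclically reduced. It does not run around a cell, since that cell would differ from $C$ and be a piece in its entirety. So Fact \ref{Green} gives $\alpha_1$ and $\alpha_2$. Each $\alpha_j$ consists of at most two subpaths of $C$, one of which is longer than $|C_j|/8$. Hence $C_1=C_2=C$ and $|p|>\frac{10}{8}|C|$, which is absurd.
\end{proof}

We may therefore treat cells as subgraphs. An \emph{arc} of a cell is a path in it that uses no edge twice.

\section{From universal sentences to equations}\label{Reduction}

A \emph{system of equations} $V(\bar x)=1$ is given by a finite set $V$ of words in variables $\bar x$ and constants $e_1,\ldots,e_n$. Its \emph{length} is the sum of the lengths of these words. In $\Gamma$ the constant $e_i$ stands for $\pi(e_i)$. A solution $\bar b$ in $\Gamma$ \emph{lifts} if $\bar b=\pi(\bar c)$ for some solution $\bar c$ in $\F_n$.

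A universal sentence, possibly with constants, has the form $\sigma=\forall\bar x\,\varphi(\bar x)$. Here $\varphi$ is a Boolean combination of equations $w(\bar x)=1$, with $w$ ranging over a finite set $W$.

\begin{lemma}\label{Logic}
Let $\sigma$ and $W$ be as above.
\begin{enumerate}
\item Suppose that $\sigma$ holds in $\F_n$ and that, for each $V\subseteq W$, all solutions of $V(\bar x)=1$ in $\Gamma$ lift. Then $\sigma$ holds in $\Gamma$.
\item If $\sigma$ fails in $\F_n$ and $d<1/16$, then $\sigma$ almost surely fails in $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $\bar b$ in $\Gamma$, put $V=\{w\in W: w(\bar b)=1\}$ and lift $\bar b$ to a solution $\bar c$ of $V(\bar x)=1$. For $w\in W\setminus V$ we have $w(\bar c)\neq 1$, because its image $w(\bar b)$ is nontrivial. So $\varphi(\bar b)$ has the same truth value as $\varphi(\bar c)$, which is true.

(2) Fix $\bar c$ in $\F_n$ with $\varphi(\bar c)$ false. By Proposition \ref{Eighth} and Fact \ref{Green}, almost surely every nontrivial element of $\ker\pi$ is longer than $5\ell/16$. For large $\ell$, the nontrivial elements among the finitely many $w(\bar c)$, $w\in W$, then have nontrivial images. So $\varphi(\pi(\bar c))$ is false.
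\end{proof}

\section{Bounding the area of solutions}\label{AreaSection}

For $w\in\ker\pi$, let $\Area(w)$ be the least number of conjugates of the $r_i^{\pm1}$ whose product is $w$. It is subadditive, and invariant under conjugation and inversion. The area of a closed path in $X$ is the area of its label. In this section we join any two vertices of $X$ by a path, equivariantly, so that all triangles have area at most $28$.

\subsection{Full subgraphs}

\begin{definition}
An arc of a cell $C$ is \emph{long} if its length is at least $\frac38|C|$. A subgraph $Y\subseteq X$ is \emph{full} if it is connected and contains every cell that has a long arc in $Y$.
\end{definition}

A vertex, an edge and a cell are all full.

\begin{lemma}\label{Helly}
Let $Y_1,Y_2,Y_3$ be full subgraphs.
\begin{enumerate}
\item If $Y_1\cap Y_2$ is nonempty, then it is full.
\item If $Y_1,Y_2,Y_3$ intersect pairwise, then there is a closed path $p_1p_2p_3$, with $p_i$ in $Y_i$, that is constant or runs once around a cell.
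\end{enumerate}
\end{lemma}

\begin{proof}
We prove the two parts together. In (1) only connectedness is in question. Suppose it fails, and call a closed path $p=p_1p_2$ \emph{admissible} if $p_i$ lies in $Y_i$ and its two corners lie in different components of $Y_1\cap Y_2$. In (2) we may suppose that $Y_1\cap Y_2\cap Y_3=\emptyset$, and we call every closed path $p=p_1p_2p_3$ with $p_i$ in $Y_i$ admissible. In both cases admissible paths exist, and none of their sides $p_i$ is constant. A path stays admissible if we slide a corner along a part of $p$ that lies in both of the adjacent subgraphs.

Let $p$ be a shortest admissible path. Its label is cyclically reduced: a backtrack inside a side could be deleted, and so could a backtrack at a corner after sliding that corner. Suppose that $p$ does not run once around a cell, and take $\alpha_j$, $C_j$, $i_j$ from Fact \ref{Green}.

If $\alpha_j$ were part of a single side $p_i$, then $Y_i$ would contain $C_j$. Replacing $\alpha_j$ by the rest of $C_j$ would shorten $p$. So each $\alpha_j$ has a corner in its interior.

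Suppose that $i_j\leq 2$ and that $\alpha_j$ has only one corner in its interior. Since $|\alpha_j|>\frac34|C_j|$, one of the two parts of $\alpha_j$ is long, so one of the two adjacent subgraphs contains $C_j$. We can then slide the corner along the other part to the end of $\alpha_j$, and shorten $p$ as before. So $\alpha_j$ has at least two corners in its interior whenever $i_j\leq 2$.

There are at most three corners, so $\sum(4-i_j)\leq 4+1$, contrary to Fact \ref{Green}. Hence $p$ runs once around a cell $C$, which proves (2). In case (1), one of the two sides, say $p_1$, is long. Then $C\subseteq Y_1$, and $p_2$ joins the two corners inside $Y_1\cap Y_2$, a contradiction.
\end{proof}

In particular, two different cells that meet do so in a single arc, possibly a vertex, which is shorter than one eighth of either cell.

\subsection{Galleries and hulls}
A \emph{gallery} from a vertex $x$ to a vertex $y$ is a sequence of cells $C_1,\ldots,C_k$ such that $x\in C_1$, $y\in C_k$ and consecutive cells meet. Galleries exist because every edge lies on a cell. We call a gallery \emph{shortest} if $k$ is as small as possible.

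\begin{lemma}\label{Gallery}
Let $C_1,\ldots,C_k$ be a shortest gallery from $x$ to $y$, and let $G$ be its union.
\begin{enumerate}
\item The $C_i$ are distinct, and non-consecutive ones are disjoint. Only $C_1$ contains $x$, and only $C_k$ contains $y$.
\item Every cell of $X$ meets at most three of the $C_i$.
\item The only cells with a long arc in $G$ are the $C_i$. In particular, $G$ is full.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) failed, we could omit some of the $C_i$. If a cell met $C_i$ and $C_j$ with $j\geq i+3$, it could replace $C_{i+1},\ldots,C_{j-1}$. This proves (2). A cell other than the $C_i$ shares less than one eighth of its edges with each $C_i$, so (3) follows from (2).
\end{proof}

Thus $x$ and $y$ lie in a finite full subgraph. By Lemma \ref{Helly}(1), one with the fewest edges is contained in every full subgraph containing $x$ and $y$.

\begin{definition}
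The \emph{hull} $H(x,y)$ is the smallest full subgraph containing $x$ and $y$. An arc of a cell $C\subseteq H(x,y)$ is \emph{free} if its interior vertices differ from $x$ and $y$ and have degree $2$ in $H(x,y)$.
\end{definition}

Every cell of $H(x,y)$ has a long free arc. Indeed $H(x,y)\subseteq G$, so the cell is some $C_i$. Put $C_0=\{x\}$ and $C_{k+1}=\{y\}$. The arcs $C_{i-1}\cap C_i$ and $C_i\cap C_{i+1}$ are shorter than $|C_i|/8$, and by Lemma \ref{Gallery}(1) the two arcs between them are free. These two have total length greater than $\frac34|C_i|$, so one of them is long.

\begin{definition}
The \emph{cut edge} of a cell $C\subseteq H(x,y)$ is the lowest-numbered edge of $C$ that lies on a long free arc of $C$. Let $T(x,y)$ be the graph obtained from $H(x,y)$ by deleting the cut edges of all its cells.
\end{definition}

The degree condition in the definition of a free arc has the following consequence.
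\begin{itemize}
\item[$(*)$] An embedded cycle in $H(x,y)$ that contains an edge of a free arc contains the whole arc. So does a simple path, unless it has an endpoint in the interior of that arc.
\end{itemize}

\begin{lemma}\label{Tree}
The graph $T(x,y)$ is a tree. A closed path in $H(x,y)$ that crosses cut edges $j$ times has area at most $j$.
\end{lemma}

\begin{proof}
By $(*)$, the cut edge of a cell $C$ lies on no other cell of $H(x,y)$, since different cells cannot share a long arc. So the rest of $C$ lies in $T(x,y)$, and $T(x,y)$ is connected.

Suppose that $T(x,y)$ contains an embedded cycle. By Fact \ref{Green} the cycle contains an arc of a cell $C$ longer than $\frac58|C|$, and $C\subseteq H(x,y)$ by fullness. This arc shares an edge with every long arc of $C$. By $(*)$ the cycle contains the cut edge of $C$, a contradiction.

For the last claim, replace each crossing of a cut edge by the rest of its cell. Each replacement multiplies the label by one conjugate of some $r_i^{\pm1}$. We end with a closed path in a tree, whose label is trivial in $\F_n$.
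\end{proof}

\subsection{Canonical paths}
Let $\theta(x,y)$ be the simple path from $x$ to $y$ in $T(x,y)$. Hulls and cut edges depend only on the unordered pair $\{x,y\}$ and are $\Gamma$-equivariant. Hence $\theta(y,x)$ is the reverse of $\theta(x,y)$, and $\theta(gx,gy)=g\,\theta(x,y)$ for $g\in\Gamma$.

\begin{lemma}\label{Stable}
Let $m$ be a vertex of $H(x,y)$. Then $\theta(x,m)$ lies in $H(x,y)$ and contains at most three cut edges of $H(x,y)$.
\end{lemma}

\begin{proof}
Put $H=H(x,y)$ and $H'=H(x,m)$. By minimality $H'\subseteq H$, which gives the first claim. Take $C_1,\ldots,C_k$ and $G$ as in Lemma \ref{Gallery}. The cells of $H$ are among the $C_i$, and at most two of them contain $m$.

Suppose that $\theta(x,m)$ contains the cut edge of a cell $C_i\subseteq H$ with $m\notin C_i$. By $(*)$ it contains a long arc of $C_i$, so $C_i\subseteq H'$. Let $j$ be the largest index with $C_j\subseteq H'$. It suffices to show that $i=j$.

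The subgraph $Z=H'\cup C_{j+1}\cup\cdots\cup C_k$ of $G$ is connected and contains $x$ and $y$. We check that it is full. A cell with a long arc in $Z$ is some $C_h$. If $h\geq j$, then $C_h\subseteq Z$. If $h<j$, then $C_h$ is disjoint from $C_{j+1},\ldots,C_k$, so the arc lies in $H'$ and $C_h\subseteq H'$. Therefore $H\subseteq Z$.

If $i<j$, it follows that $H$ and $H'$ have the same edges at every vertex of $C_i$. Moreover $C_i$ contains neither $m$ nor $y$. So $C_i$ has the same free arcs, and the same cut edge, in $H(x,m)$ as in $H(x,y)$. But $\theta(x,m)$ avoids the cut edges of $H(x,m)$, a contradiction.
\end{proof}

\begin{proposition}\label{Triangle}
For any vertices $x_1,x_2,x_3$ of $X$, the closed path $\theta(x_1,x_2)\,\theta(x_2,x_3)\,\theta(x_3,x_1)$ has area at most $28$.
\end{proposition}

\begin{proof}
Take indices modulo $3$ and apply Lemma \ref{Helly}(2) to $Y_i=H(x_i,x_{i+1})$. Let $p_i$ run from $m_i$ to $m_{i+1}$, and consider the path
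$$\theta_i=\theta(x_i,m_i)\,p_i\,\theta(m_{i+1},x_{i+1}).$$
It lies in $Y_i$, and each of its three parts crosses cut edges of $Y_i$ at most three times. For the outer parts this is Lemma \ref{Stable}. For $p_i$, which is constant or an arc of a cell, it follows from Lemma \ref{Gallery}(2). By Lemma \ref{Tree}, the closed path $\theta_i\,\theta(x_{i+1},x_i)$ has area at most $9$. The label of $\theta_1\theta_2\theta_3$ is conjugate in $\F_n$ to that of $p_1p_2p_3$, which has area at most $1$. The total is at most $3\cdot 9+1$.
\end{proof}

\begin{corollary}\label{SmallArea}
Let $\bar b$ be a solution in $\Gamma$ of a system $V(\bar x)=1$ of length $L$. Then there is a tuple $\bar c$ in $\F_n$ with $\pi(\bar c)=\bar b$ and $\sum_{v\in V}\Area(v(\bar c))\leq 28L$.
\end{corollary}

\begin{proof}
For $g\in\Gamma$ let $\theta(g)\in\F_n$ be the label of $\theta(1,g)$. Then $\pi(\theta(g))=g$, $\theta(1)=1$ and $\theta(g^{-1})=\theta(g)^{-1}$. Also $\theta(\pi(e_i))=e_i$, because an edge is full. By Proposition \ref{Triangle}, the element $\theta(g)\theta(h)\theta(gh)^{-1}$ has area at most $28$. Applying this to successive partial products, we see that $\theta(g_1)\cdots\theta(g_j)$ has area at most $28j$ whenever $g_1\cdots g_j=1$. So $\bar c=\theta(\bar b)$ works.
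\end{proof}

\section{Lifting solutions of equations}\label{LiftSection}

It remains to bring the area down to zero. We first describe a rewriting of words that usually preserves identities in $\F_n$. We then show that random relators offer many subwords on which to base it.

\subsection{Inserting relators}
Let $u$ be a reduced word of length $t\geq 2$, and let $z\in\F_n$. Define a map $\Phi=\Phi_{u,z}:\F_n\to\F_n$ as follows. In a reduced word $w$, simultaneously insert $z$ just before every occurrence of $u$ and $z^{-1}$ just after every occurrence of $u^{-1}$, and then reduce. Occurrences may overlap, but no two insertions fall at the same place, since $u^{-1}u$ is not reduced. We have
$$\Phi(1)=1,\qquad \Phi(e_i)=e_i,\qquad \Phi(w^{-1})=\Phi(w)^{-1}.$$
If $z\in\ker\pi$, then also $\pi\circ\Phi=\pi$.

\begin{lemma}\label{Insert}
Suppose that $w_1\cdots w_M=1$ in $\F_n$. For all but at most $6tM$ reduced words $u$ of length $t$, we have $\Phi_{u,z}(w_1)\cdots\Phi_{u,z}(w_M)=1$ for every $z\in\F_n$.
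\end{lemma}

\begin{proof}
Given $f,g\in\F_n$, write $f=f'h$, $g=h^{-1}g'$ and $fg=f'g'$, all without cancellation. Each of these three products has fewer than $t$ subwords of length $t$ that straddle its junction. Exclude these words and their inverses, at most $6t$ in all. For any other $u$,
$$\Phi(f)\Phi(g)=\Phi(f')\Phi(h)\Phi(h)^{-1}\Phi(g')=\Phi(fg).$$
Now apply this with $f=w_1\cdots w_{j-1}$ and $g=w_j$ for $j=2,\ldots,M$.
\end{proof}

\subsection{Probability of having few markers}
Put $\varepsilon=1/2-d$ and $t=\lceil 40\varepsilon^{-1}\log_q\ell\rceil$.

\begin{definition}
Let $I\subseteq\{1,\ldots,N\}$. A \emph{marker} for $I$ is a word $u$ of length $t$ such that the relators $r_i$, $i\in I$, together contain exactly one occurrence of $u$ and no occurrence of $u^{-1}$.
\end{definition}

\begin{lemma}\label{Markers}
Let $d<1/2$. Almost surely, every $I$ with $1\leq|I|\leq\ell$ has at least $\varepsilon\ell/2$ markers.
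\end{lemma}

\begin{proof}
Let $\ell$ be large. Fix $I$ of size $k\leq\ell$, and order the $k\ell$ positions in its relators as in Remark \ref{Forcing}. A \emph{window} is an interval of $t$ consecutive positions in one of these relators. There are at least $(1-\varepsilon/2)k\ell$ windows. Call two windows equivalent if they spell equal or inverse words, and call a window \emph{old} if it is equivalent to an earlier one. A window alone in its class spells a marker. In every other class, at least half of the windows are old.

Suppose that $I$ has fewer than $\varepsilon\ell/2$ markers. Then there are at least $(1-\varepsilon)k\ell/2$ old windows, and they cover at least that many positions. Take a minimal family of old windows with the same union. It covers no position three times, so it has at most $2k\ell/t$ members. For each member, record its place, the place of an earlier equivalent window, and whether the two words are equal or inverse. There are at most $2(k\ell)^2\leq 2\ell^4$ possibilities for each entry, so the number of possible records is at most
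$$(2\ell^4+1)^{2k\ell/t}\leq\ell^{10k\ell/t}\leq q^{\varepsilon k\ell/4}.$$

Windows spelling inverse words are disjoint, for their overlap would be a nonempty reduced word equal to its own inverse. So a record expresses every covered letter as a copy of an earlier letter or of its inverse. Agreement with a given record thus forces at least $(1-\varepsilon)k\ell/2$ letters. There are at most $q^{dk\ell}$ sets $I$ of size $k$, so the conclusion fails with probability at most
$$\sum_{k\geq 1}q^{dk\ell+\varepsilon k\ell/4-(1-\varepsilon)k\ell/2}=\sum_{k\geq 1}q^{-\varepsilon k\ell/4},$$
which tends to $0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proposition}\label{Lifting}
Let $0\leq d<1/16$. There is a constant $\kappa>0$ such that almost surely the following holds. For every system $V(\bar x)=1$ of length at most $\kappa\ell/\log\ell$, every solution in $\Gamma$ lifts to $\F_n$.
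\end{proposition}

\begin{proof}
Since $t=O(\log\ell)$, we can choose $\kappa$ so that, for large $\ell$, every $L\leq\kappa\ell/\log\ell$ satisfies $510\,tL<\varepsilon\ell/2$. Assume the conclusions of Proposition \ref{Eighth} and Lemma \ref{Markers}. Let $\bar b$ be a solution in $\Gamma$ of a system $V(\bar x)=1$ of such a length $L$. Among the tuples $\bar c$ with $\pi(\bar c)=\bar b$, choose one that minimizes
$$A=\sum_{v\in V}\Area(v(\bar c)).$$
By Corollary \ref{SmallArea}, $A\leq 28L\leq\ell$. We must show that $A=0$, so suppose that $A>0$.

For each $v\in V$ there is an identity in $\F_n$ of the form
\begin{equation}\label{Identity}
v(\bar c)\prod_j g_{v,j}\,r_{i(v,j)}^{\pm1}\,g_{v,j}^{-1}=1,
\end{equation}
with $A$ conjugates in all. Expand each $v(\bar c)$ as a product of entries of $\bar c$, constants and their inverses, and count each conjugate as three factors. The identities \eqref{Identity} then have $L+3A\leq 85L$ factors altogether. So Lemma \ref{Insert}, applied to each of them, excludes at most $510\,tL<\varepsilon\ell/2$ words in total.

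Let $I$ be the set of the indices $i(v,j)$, so that $1\leq|I|\leq\ell$. By Lemma \ref{Markers}, some marker $u$ for $I$ has not been excluded. Let its occurrence be $r_{i_0}=fuh$, where $i_0\in I$, and put
$$z=f^{-1}r_{i_0}^{-1}f\in\ker\pi,\qquad \Phi=\Phi_{u,z}.$$
Since $u$ is a marker, $\Phi(r_{i_0})=fzuh=1$, and $\Phi(r_i)=r_i$ for all other $i\in I$. By Lemma \ref{Insert},
$$v(\Phi(\bar c))\prod_j \Phi(g_{v,j})\,\Phi(r_{i(v,j)})^{\pm1}\,\Phi(g_{v,j})^{-1}=1$$
for each $v\in V$. The conjugates of $r_{i_0}^{\pm1}$ have disappeared, so $\sum_{v\in V}\Area(v(\Phi(\bar c)))<A$. As $\pi(\Phi(\bar c))=\bar b$, this contradicts the choice of $\bar c$.
\end{proof}

We can now prove the main theorem, with constants allowed.

\begin{theorem}\label{Final}
Let $0\leq d<1/16$, and let $\sigma$ be a universal sentence in the language of groups, possibly with constants $e_1,\ldots,e_n$. If $\sigma$ holds in $\F_n$, then it almost surely holds in a random group of density $d$. If $\sigma$ fails in $\F_n$, then it almost surely fails there.
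\end{theorem}

\begin{proof}
The set $W$ of Section \ref{Reduction} does not depend on $\ell$. So for large $\ell$, Proposition \ref{Lifting} applies to all its subsets. Both claims now follow from Lemma \ref{Logic}.
\end{proof}

Every finitely generated free group embeds in every nonabelian free group. Hence all nonabelian free groups satisfy the same universal sentences without constants, and Theorem \ref{Main} follows from Theorem \ref{Final}.

\begin{remark}
The order $\ell/\log\ell$ in Proposition \ref{Lifting} cannot be improved. Cut $r_1$ into $m=O(\ell/\log\ell)$ blocks $w_1,\ldots,w_m$ of length at most $\frac12\log_q\ell$. Only $O(\sqrt\ell)$ different words $w$ occur as blocks. Take a variable $x_w$ and an equation $x_ww^{-1}=1$ for each of them, and add the equation $x_{w_1}\cdots x_{w_m}=1$. This system has length $O(\ell/\log\ell)$. It has a solution in $\Gamma$ and none in $\F_n$.
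\end{remark}

The proof of Proposition \ref{Lifting} uses $d<1/16$ only through Corollary \ref{SmallArea}. For a fixed system, an area bound of $o(\ell/\log\ell)$ would serve equally well at any density below $1/2$. We end with the question that this leaves open.

\begin{question}
For $1/16\leq d<1/2$, is there an equally elementary proof that, almost surely, every solution of a fixed system has a pre-image of area $o(\ell/\log\ell)$?
\end{question}

\end{document}
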